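# Critical phenomena in Heisenberg superlattices: A bound on the Curie point from the bulk helicity modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superlattice of thick isotropic ferromagnetic layers and paramagnetic spacers has been predicted to order only at a finite distance below the bulk Curie point. We prove the paramagnetic half of this prediction for spacers at sufficiently high temperature. The bound involves only the bulk helicity modulus of the ferromagnet and the bulk correlation length of the spacer. It has exactly the predicted coefficient for four-component spins, and $4/3$ times that coefficient for Heisenberg spins. The main step is a renormalization group inequality for the stiffness of a thick film.

## I. Introduction and the statement of the problem

Consider a periodic stack of slabs of two magnets, of thicknesses $L_1$ and $L_2$, with bulk Curie points $T_{c1}>T_{c2}$. One might expect the stack to order near $T_{c1}$ once the slabs are thick. Mikheev [1] argued that this fails for isotropic spins. Each slab of the first magnet crosses over to two-dimensional behavior, and its correlation length, though exponentially large in $L_1$, is finite. It competes with an interlayer coupling exponentially small in $L_2$. Balancing the two with Polyakov's flow [2] places the transition at

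$$\frac{4\pi}{n-2}\,\rho_1(T)\,\xi_2(T)=\frac{L_2}{L_1}.\tag{1}$$

Here $n$ is the number of spin components (Ref. [1] treats $n=3$), $\rho_1$ is the bulk helicity modulus of the first magnet divided by $T$, and $\xi_2$ is the bulk correlation length of the second. The argument is heuristic. We ask how much of it can be proved.

Two groups of earlier results bear on the question. For Ising spins, planar superlattices are exactly solvable [3], and weakly coupled planes have been treated rigorously [4]. For $n\ge3$, exponential decay in a single atomic plane was proved in 2026 [5,6]. At coupling $K$, the constants of Ref. [5] bound the correlation length by $e^{CK^2}$ [8]. For $n=4$, an iterated stiffness estimate gives $e^{\pi K+o(K)}$, and the exact asymptotics are known [7,8]. These results concern one plane and its bare coupling. We know of no corresponding bound for thick slabs in terms of their bulk modulus.

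We take unit spins $\sigma_x\in\mathbb R^n$, $n=3$ or $4$, on the simple cubic lattice, with weight $e^H$ and $H=\sum K_{xy}\sigma_x\cdot\sigma_y$. Bonds with both ends in a slab of the first magnet have $K_1=J_1/T$. All others have $K_2=J_2/T<K_1$. The sample is periodic, with $N\times N$ sites per atomic layer. Put

$$L=L_1+L_2,\qquad G(x,y)=E\,\sigma_x^1\sigma_y^1,\qquad \chi=\max_x\sum_yG(x,y),$$

$$\kappa_3=8\pi/3,\qquad \kappa_4=\pi .$$

The moduli $\rho_1,\rho_2$ are defined in Eq. (5), and $\xi_2$ in the Appendix.

**Theorem 1 (one film).** *Consider $L_1$ layers of the first magnet, with $L_2\ge0$ layers of the second divided between its faces, and free or periodic conditions across the film. Fix $T,\varepsilon>0$ and set*

$$\ln D=\kappa_n(\rho_1L_1+\rho_2L_2)+\varepsilon L .$$

*For large $L$ and all sufficiently large $N$, we have $G(x,y)\le e^{1-|x-y|/D}$ and $\chi\le D^2$. Here $|x-y|$ is the horizontal sup-distance.*

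**Theorem 2 (superlattice).** *Let $T>6J_2$, and let $L\to\infty$ with $L_2/L_1\to\alpha\in(0,\infty)$. If*

$$2\kappa_n\,\rho_1(T)\,\xi_2(T)<\alpha,\tag{2}$$

*then $\ln\chi\le2\kappa_n\rho_1L_1+o(L)$, uniformly in large $N$ and in the number of periods. In particular, there is no long-range order.*

Let $T_c$ be the supremum of the temperatures at which $\chi$ is unbounded in the volume.

**Corollary.** *If (2) holds for all $T>T^*$, where $T^*\ge6J_2$, then $\limsup T_c\le T^*$. For example, take $n=3$, $J_1\ge5J_2$ and $\alpha>13/\ln(0.65J_1/J_2)$. Then $\limsup T_c\le1.31J_1<T_{c1}$.*

For $n=4$ the coefficient in (2) is that of (1). For $n=3$ it is $4/3$ times as large. We prove no lower bound on $T_c$.

The use of noncommuting rotations comes from Ref. [5], and the iteration of a stiffness bound from the $O(4)$ work [7,8]. No result of those papers is assumed. We follow the *trace* of a random stiffness tensor, which covers $n=3$ and allows the flow to start from the three-dimensional modulus.

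Section II defines the stiffness, and Section III derives its flow. Sections IV and V treat one film and the superlattice. The spacer estimates are in the Appendix.

## II. Stiffness of a block

Let $t_1,t_2,t_3$ be real antisymmetric matrices with $[t_a,t_b]=\epsilon_{abc}t_c$. Repeated indices are summed. For $n=3$ these are the rotation generators. For $n=4$ they are left multiplications by half the imaginary quaternion units. Thus $-t_at_a=c_n$, with $c_3=2$ and $c_4=3/4$, and $\kappa_n=4\pi c_n/3$.

A *twist* $A$ assigns an element $A_e$ of their span to each positively oriented horizontal bond $e=(x,y)$, identically in all layers. It replaces $\sigma_x\cdot\sigma_y$ by $\sigma_x\cdot e^{A_e}\sigma_y$. Then

$$H(A)-H(0)=\mathcal J(A)-\tfrac12Q(A,A)+\dots,$$

$$\mathcal J(A)=\sum K_{xy}\,\sigma_x\cdot A_e\sigma_y,\qquad Q(A,A')=-\tfrac12\sum K_{xy}\,\sigma_x\cdot\{A_e,A'_e\}\sigma_y .$$

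Write $\|A\|^2=\sum_e|A_e|^2$, summed over one layer.

Cut a region into rectangular blocks, assigning each bond to the half-open block containing its initial point. Let $\mathcal S$ denote the spins on the block boundaries and outside the region. Define

$$j(A)=E[\mathcal J(A)|\mathcal S],\qquad \Gamma(A,A')=E[Q(A,A')|\mathcal S]-\mathrm{Cov}(\mathcal J(A),\mathcal J(A')|\mathcal S).\tag{3}$$

Given $\mathcal S$, the blocks are independent, so $j$ and $\Gamma$ are sums over blocks. The term $\Gamma_B$ is the Hessian of the free energy of block $B$ with its boundary spins fixed. Write $E_B$ for expectation given those spins. If $B$ is subdivided, and $j,\Gamma$ refer to the subdivision, the law of total variance gives

$$\Gamma_B(A,A)=E_B\Gamma(A,A)-\mathrm{Var}_B\,j(A).\tag{4}$$

For a block with base $\ell\times\ell$ and a horizontal unit vector $v$, let $\tau_B(v)=\Gamma_B(t_av/\ell,t_av/\ell)$. The bulk modulus of a homogeneous magnet is

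$$\rho=\inf_m\ \frac1{c_nm}\,\sup\ \tau_{m\times m\times m}(v),\tag{5}$$

where the supremum is over $v$ and the boundary spins. This is the helicity modulus [9] for the stiffest boundary condition. The normalization reflects the fact that, in a state magnetized along $s$, the generator $t$ has stiffness $\rho|ts|^2$. Dropping the variance in (3) gives $\rho\le K$.

We use the diamagnetic inequality $Z(A)\le Z(0)$ for the partition function of the film. To prove it, expand the Boltzmann weight. Moments on the sphere are nonnegative combinations of Kronecker deltas. Each term is therefore a nonnegative multiple of a product of traces of orthogonal matrices, and is largest at $A=0$. The same argument with all boundary spins equal gives $\rho\ge0$.

Until the end of Section IV, $E$ refers to the film of Theorem 1. Write $X=O_*(a)$ if

$$(E|X|^p)^{1/p}\le(pL)^Ca\quad\text{for all }p\ge1,$$

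with $C$ independent of $L$, $N$ and all block sizes. Such bounds can be added and multiplied, and they survive conditional expectation. Taking $p=L^7$ gives $|X|\le L^{C'}a$ outside an event of probability $e^{-L^7}$.

**Lemma 1.** *(a) $\mathcal J(A)=O_*(\|A\|)$.*

*(b) If $A_1,\dots,A_I$ have disjoint supports and $\|A_i\|\le1$, then*

$$I^{-1}\sum_i\big[j(A_i)^2-\Gamma(A_i,A_i)\big]\le O_*(I^{-1/3}).$$

*Proof.* The diamagnetic inequality gives $Ee^{\mathcal J(A)}\le e^{CL\|A\|^2}$. Rescaling $A$ proves (a).

For (b), apply the same inequality to $\theta\sum_i\pm A_i$ and average over the signs. Since $\ln\cosh u\ge u^2/2-|u|^3$, we obtain $Ee^W\le1$ for

$$W=\tfrac12\theta^2\sum_i\big[\mathcal J(A_i)^2-Q(A_i,A_i)\big]-\theta^3\sum_i\big[|\mathcal J(A_i)|^3+CL\big].$$

Hence $W\le O_*(1)$. Take $\theta=I^{-1/3}$, divide by $\theta^2I$, and condition on $\mathcal S$. ∎

From now on the small blocks are *cells* $\square$ of size $\ell\times\ell\times L$. We measure lengths in units of $\ell$ and twists in units of $1/\ell$, which leaves $\|A\|$ unchanged.

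A *cell form* is a multilinear expression built from conditional moments, in one cell, of $\mathcal J$, $Q$ and the analogous bond sums of higher degree. The sums of degree at least two are bounded deterministically. By Lemma 1(a), a cell form is therefore $O_*(1)$ on bounded arguments. The same holds when the product of its arguments is replaced by a kernel with bounded derivatives, since such a kernel is an absolutely convergent Fourier series of products.

Let $f$ be a function of horizontal position with values in the span of the $t_a$. Let $X_f$ be the derivative along $\sigma_x\mapsto e^{sf_x}\sigma_x$. On a bond, $\nabla f$ denotes the difference of the endpoint values, and $f$ their mean. Direct differentiation gives

$$X_fH=\mathcal J(\nabla f),\qquad X_f\mathcal J(A)=\mathcal J([A,f])-Q(A,\nabla f),$$

$$X_fE[F|\mathcal S]=E[X_fF|\mathcal S]+\mathrm{Cov}(F,\mathcal J(\nabla f)|\mathcal S).$$

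Thus $X_f$ maps cell forms to cell forms, and

$$X_fj(A)=j([A,f])-\Gamma(A,\nabla f),\tag{6}$$

$$X_f\Gamma(A,A')=\Gamma([A,f],A')+\Gamma(A,[A',f])+\mathcal R(A,A',\nabla f),\tag{7}$$

where $\mathcal R$ is a sum of cell forms. If $f$ is supported inside $B$ and $p$ is the density of $\mathcal S$ under $E_B$, then $X_f\ln p=j(\nabla f)$.

## III. Renormalization of the stiffness

Put $\lambda=\ln^2L$. Let $P_\ell(\gamma)$ be the probability that a cell of side $\ell$ has $\tau_\square(v)>\gamma$ for some $v$.

**Proposition.** *For large $L$, $1\le M\le L$ and $0<\gamma\le L^2$, there is an integer $R$ with $\ln R=M+3\lambda+O(1)$ such that*

$$P_{R\ell}(\gamma')\le e^\lambda R^2P_\ell(\gamma)+e^{C\lambda-L^7},$$

*where*

$$\gamma'=\gamma-\frac{4M^2\gamma^2}{\Theta}+e^{-c\lambda},\qquad \Theta=\frac{16\pi}3M\gamma^2+C(\gamma^2+M^3\gamma).\tag{8}$$

The proof bounds the variance in (4) from below with a test function.

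### A. Errors and smoothing

Let $B$ consist of $R\times R$ cells. Let $\mathcal G$ be the event that all of them satisfy $\tau_\square\le\gamma$. Call $Y$ an *error* if

$$|Y|\le O_*(e^{-c\lambda})+O_*(1)\mathbf 1_{\mathcal G^c}.$$

An error multiplied by $O_*(1)$, in particular by a power of $M$ or $\gamma$, is an error.

By Markov's inequality, $E_B\mathbf 1_{\mathcal G^c}\le e^{-\lambda}$ outside an event of probability $e^\lambda R^2P_\ell(\gamma)$. Off that event, Cauchy–Schwarz gives $|E_BY|\le e^{-c'\lambda}$, with a further exception of probability $2e^{-L^7}$. We omit errors per unit area below.

On constant twists, $\Gamma_\square$ is a symmetric $6\times6$ matrix $\Gamma^{ab}_{\mu\nu}$. It need not be positive. Average it over squares of side about $e^{\lambda/2}$, choosing $R$ to be a multiple of this side. Apply Lemma 1(b) to a net of unit vectors in $\mathbb R^6$ of mesh $e^{-\lambda/30}$. This shows that the average is at least $-\eta$, with $0\le\eta=O_*(e^{-\lambda/30})$.

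On $\mathcal G$, add $\eta$ to the average and multiply by $\gamma/(\gamma+3\eta)$. Off $\mathcal G$, replace it by zero. The resulting field $\hat\Gamma(x)$ differs from the average by an error, and satisfies the matrix inequalities

$$\hat\Gamma\ge0,\qquad \hat\Gamma^{aa}_{\mu\nu}\le\gamma\,\delta_{\mu\nu},\qquad\|\hat\Gamma\|\le2\gamma .\tag{9}$$

In a sum against a smooth weight $F$, we may replace $\Gamma$ by $\hat\Gamma$. The cost per cell is $|F|$ times an error, plus $O_*(e^{\lambda/2})|\nabla F|$. All our weights vary on scales of at least $e^\lambda$, so this cost is an error.

### B. The test function

Set $r=e^\lambda$, $r_1=re^M$ and $R_1=r_1e^\lambda$, and take $R\approx R_1e^\lambda$. Choose a smooth $\psi$ with values in $[0,1]$ and $|\nabla^i\psi|\le C_iR_1^{-i}$. Let it vanish within distance $R_1/2$ of $\partial B$ and equal $1$ beyond distance $R_1$. Let $\varphi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Fix $v$ and put

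$$k_0(w)=(v\cdot w)\int_r^{r_1}\varphi(|w|/s)\,\frac{ds}s,\qquad k(x,y)=\psi(x)\psi(y)k_0(x-y).$$

The kernel $k$ is antisymmetric and has range $r_1$. It obeys

$$|k|\le M|x-y|,\qquad|\nabla k|\le CM,\qquad|\nabla^ik|\le C_i(r+|x-y|)^{1-i}\quad(i\ge2).\tag{10}$$

For $x,y$ in one cell, $k_0=Mv\cdot(x-y)$. Hence, up to $O(M/R_1)$,

$$\nabla_xk=-\nabla_yk=M\psi^2v,\qquad\nabla_x\nabla_yk=0.\tag{11}$$

For $r\le|w|\le r_1/2$ we have $\Delta k_0=-2v\cdot w/|w|^2$. Therefore

$$\int|\nabla\nabla k_0|^2=\int(\Delta k_0)^2=4\pi M+O(1).\tag{12}$$

Scaling also gives $|\hat k_0(p)|\le C|p|^{-3}$ and $|\nabla\hat k_0(p)|\le C|p|^{-4}$.

Write $k(x,y)=\sum_i\alpha_i(x)\beta_i(y)$. For a bilinear expression $F(f,g)$, define

$$\langle F\rangle_a=\epsilon_{abc}\sum_iF(t_b\alpha_i,t_c\beta_i).$$

This contraction is symmetric under $f\leftrightarrow g$. Let $\mathcal D_a=\langle X_fX_g\rangle_a$. By (6), our test function is

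$$\Phi_a=\frac{\mathcal D_ap}{p}=\big\langle j(\nabla f)j(\nabla g)+j([\nabla g,f])-\Gamma(\nabla f,\nabla g)\big\rangle_a .\tag{13}$$

Integration by parts gives $E_B[\Phi_aF]=E_B\mathcal D_aF$. In particular, $E_B\Phi_a=0$.

### C. Its overlap with the current

By (6) and (7),

$$\mathcal D_aj(A)=\big\langle j([[A,g],f])-2\Gamma([A,g],\nabla f)-\Gamma(A,[\nabla g,f])-\mathcal R(A,\nabla g,\nabla f)\big\rangle_a .$$

The first term vanishes because $k$ is antisymmetric. By (11), the last is an error. For bounded $A$, the other two give

$$\mathcal D_aj_\square(A)=-2M\psi^2\big\{\Gamma_\square(A,t_av)+\epsilon_{abc}\Gamma_\square([A,t_c],t_bv)\big\}.\tag{14}$$

Take $A=t_av$ and sum over $a$. Since $\epsilon_{abc}[t_a,t_c]=-2t_b$, the braces equal $-\tau_\square(v)$. Also $\psi=1$ outside a fraction $Ce^{-\lambda}$ of $B$. Thus

$$R^{-2}E_B[\Phi_a\,j(t_av)]=2M\bar\tau,\qquad\bar\tau=R^{-2}E_B\sum_\square\tau_\square(v).\tag{15}$$

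### D. Its norm

We show that

$$R^{-2}E_B[\Phi_a\Phi_a]=R^{-2}E_B\mathcal D_a\Phi_a\le\Theta.\tag{16}$$

All estimates are per unit area.

Apply $\mathcal D_a$ to the three terms of (13). The last gives cell forms evaluated on $k$ and $\nabla_x\nabla_yk$ within one cell, which are errors by (11). The middle term is $2Mj(\psi^2t_av)$ up to the corrections in (11). By (14) and (9), it contributes at most $CM^2\gamma$. The first term gives

$$2\big\langle j(\nabla f)\,\mathcal D_aj(\nabla g)\big\rangle_a+2\Big\langle\!\Big\langle\big\{j([\nabla f,f'])-\Gamma(\nabla f,\nabla f')\big\}\big\{j([\nabla g,g'])-\Gamma(\nabla g,\nabla g')\big\}\Big\rangle\!\Big\rangle_a,$$

where both $(f,g)$ and $(f',g')$ are contracted. There are four kinds of terms.

*(i) The single contraction.* This is the sum over cells of (14), evaluated on a random twist with components $j(\nabla f_y)$, where $f_y=t_b\,\partial_yk(\cdot,y)$. By (10), $\|\nabla f_y\|^2\le CM$, and the gradient of this random twist is $O_*(1/r)$. Integration by parts and (6) give

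$$E_B\,j(\nabla f_y)^2=E_B\Gamma(\nabla f_y,\nabla f_y)\le CM\gamma .$$

By Cauchy–Schwarz, the contribution is at most $C(M\gamma)^{3/2}$.

*(ii) The $\Gamma j$ terms.* These are integrals of $\hat\Gamma(x)\,j(A_x)$, where $A_x(y)$ has components $\partial_xk\,\partial_x\partial_yk$. The twist $A_x$ has range $r_1$, and $\|A_x\|^2\le CM^3$.

Split the positions $x$ into classes with disjoint supports, each with at least $e^\lambda$ members. Lemma 1(b) and (9) bound the spatial average of $E_Bj(A_x)^2$ by $CM^3\gamma$. The contribution is again at most $C(M\gamma)^{3/2}$.

*(iii) The $jj$ term.* This is $j\otimes j$ evaluated on kernels $\Lambda=k\,\partial_x\partial_yk$. By (10), $|\nabla^i\Lambda|\le C_iM(r+|x-y|)^{-i}$.

Use a smooth partition of unity in $r+|x-y|$, with $O(M)$ dyadic scales $s$. At each scale, use another in the position $z\in s\mathbb Z^2$. Expand each piece in a Fourier series. This writes $\Lambda$ as a sum of products $\alpha_{szm}(x)\beta_{szm}(y)$ with coefficients $O(M(1+|m|)^{-10})$, $m\in\mathbb Z^4$. The factors are bounded by $1$, supported within $Cs$ of $z$, and have gradients $O((1+|m|)/s)$.

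For fixed $s$ and $m$, Lemma 1(b) and (9) give

$$R^{-2}\sum_zE_B|j(\alpha_{szm})|^2\le C\gamma,$$

up to $1+|m|$ times an error, and likewise for $\beta_{szm}$. Cauchy–Schwarz and summation over $m$ and $s$ give at most $CM^2\gamma$.

*(iv) The $\Gamma\Gamma$ term.* Put $k_{\mu\nu}=\partial_{x_\mu}\partial_{y_\nu}k$. Since $\int|k_{\mu\nu}||\nabla k_{\mu\nu}|\,dy\le C/r$, we can replace both factors $\Gamma$ by $\hat\Gamma$. The term becomes

$$\frac2{R^2}\iint k_{\mu\nu}k_{\mu'\nu'}\Big[\hat\Gamma^{bb}_{\mu\mu'}(x)\hat\Gamma^{cc}_{\nu\nu'}(y)-\hat\Gamma^{bc}_{\mu\mu'}(x)\hat\Gamma^{cb}_{\nu\nu'}(y)\Big].\tag{17}$$

Derivatives falling on $\psi$ contribute $O_*(Mr_1/R_1)$, which is an error.

Expression (17) is a sum of traces $\mathrm{Tr}(\mathsf k^T\hat\Gamma\,\mathsf k\,\hat\Gamma)$, so it increases with the positive matrix $\hat\Gamma$. By (9), we may increase $\hat\Gamma$ to $\gamma/3+S$, with $S^{aa}_{\mu\nu}=0$ and $\|S\|\le C\gamma$. The bracket is then

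$$\tfrac23\gamma^2\delta_{\mu\mu'}\delta_{\nu\nu'}-S^{bc}_{\mu\mu'}(x)S^{cb}_{\nu\nu'}(y).\tag{18}$$

By (12), the first part contributes at most $\frac{16\pi}3M\gamma^2+C\gamma^2$.

For the second part, absorb $\psi^2$ into $S$. The Fourier transform of $\partial_\mu\partial_\nu k_0\,\partial_{\mu'}\partial_{\nu'}k_0$ at wave vector $q$ is

$$\int_{|p|>2|q|}p_\mu p_\nu p_{\mu'}p_{\nu'}|\hat k_0(p)|^2\frac{d^2p}{(2\pi)^2}+O(1).$$

Indeed, the remainder is bounded by a constant times

$$\int_{|p|>2|q|}\frac{|q|\,d^2p}{|p|^3}+\int_{|p|<2|q|}\frac{d^2p}{|p||p-q|},$$

which does not depend on $q$. The matrix $p_\mu p_{\mu'}S^{bc}_{\mu\mu'}$ is symmetric in $b,c$. The main integral therefore pairs with the two factors $S$ to give a sum of squared moduli, which enters (18) with a minus sign. By Parseval's identity, the remainder contributes at most $C\gamma^2$.

Adding the estimates and using $(M\gamma)^{3/2}\le\gamma^2+M^3\gamma$ proves (16).

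### E. The resulting flow

For any $w$, Eqs. (15) and (16) give

$$R^{-2}\sum_a\mathrm{Var}_B\,j(t_av)\ge4Mw\bar\tau-w^2\Theta .$$

Choose $w=2M\gamma/\Theta$. We may take $C\ge8$ in (8), so that $4Mw\le1$. Since $\bar\tau\le\gamma$ up to an error, Eq. (4) yields

$$\tau_B(v)\le(1-4Mw)\bar\tau+w^2\Theta\le\gamma-4M^2\gamma^2/\Theta .$$

The coefficients of the quadratic form $\tau_B$ are $O_*(1)$. A net of $e^\lambda$ directions $v$ therefore gives the bound for all $v$. Restoring the errors proves the Proposition. ∎

## IV. Dimensional crossover in a single film

Fix $\delta>0$. Choose $m$ to be a common multiple of cube sizes that come within $\delta$ of the infimum (5) for the two magnets. Cut an $m\times m\times L$ cell into such cubes, leaving $O(m)$ layers. By (4), for every boundary condition and large $L$,

$$\tau_\square\le\gamma_0=c_n(\rho_1L_1+\rho_2L_2)+3\delta L .$$

Thus $P_m(\gamma_0)=0$.

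While $\gamma>\sqrt L$, apply the Proposition with $M=\lambda^2$. Each step lowers $\gamma$ by $(3M/4\pi)(1+o(1))$ and raises $\ln\ell$ by $M(1+o(1))$.

Then take $M=1$. Each step lowers $\gamma$ by at least $c\gamma/(1+\gamma)-e^{-c\lambda}$ and raises $\ln\ell$ by $O(\lambda)$. After $O(\sqrt L)$ such steps, $\gamma\le L^{-5}$.

The product of all factors $e^\lambda R^2$ is $e^{O(L)}$. We therefore reach a scale $\ell_*$ with

$$\ln\ell_*\le\frac{4\pi}3\gamma_0+o(L),\qquad P_{\ell_*}(L^{-5})\le e^{-L^7/2}.\tag{19}$$

We convert this into decay by the complex rotation of McBryan and Spencer [10]. Use cells of side $\ell_*$. Let $a$ be smooth, equal to $1$ within distance $r$ of $x$ and $0$ beyond $2r$, with $|\nabla^ia|\le C_ir^{-i}$. Let $y$ be at distance at least $4r$ from $x$.

Choose coordinates in which $t_3$ rotates the $(\sigma^1,\sigma^2)$ plane. Its angular speed is $1$ or $\frac12$. Rotate the spins by $e^{sat_3}$ in $E[(\sigma^1_x+i\sigma^2_x)(\sigma^1_y-i\sigma^2_y)]$, and continue analytically to $s=\pm iL^2$. With the appropriate sign and $A=\pm L^2t_3\nabla a$, conditional independence gives

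$$2G(x,y)\le e^{-L^2/2}\,E\prod_\square|z_\square|,\qquad z_\square=E\big[e^{H_\square(iA)-H_\square(0)}\big|\mathcal S\big].$$

Taylor expansion gives $|z_\square|^2=1+\Gamma_\square(A,A)+O_*(r^{-3})$, and only $O(r^2)$ cells contribute. By (9) with $\gamma=L^{-5}$, the logarithm of the product is at most $CL^4\gamma$ plus an error. The product is thus at most $e$, outside an event of probability $e^{-L^6}$. It is always at most $e^{CL\|A\|^2}\le e^{CL^5}$. Hence, in lattice units,

$$G(x,y)\le Ce^{-L^2/2}\quad\text{for }|x-y|\ge D_0=\lceil4e^\lambda\ell_*\rceil.\tag{20}$$

For $n\le4$ and any ferromagnetic pair couplings, the Aizenman–Simon inequality [11] states that

$$G(x,y)\le\sum_{u\in V,\ u'\notin V}G(x,u)K_{uu'}G(u',y),\qquad x\in V,\ y\notin V.\tag{21}$$

Take $V$ to be the column of radius $D_0$ about $x$. Since $D_0=e^{O(L)}$, Eq. (20) gives $\sum G(x,u)K_{uu'}\le e^{-1}$. Iteration yields $G\le e^{1-|x-y|/(D_0+1)}$ and $\chi\le CLD_0^2$. With $\delta$ small, Theorem 1 follows from (19). ∎

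The exponential dependence on $L$ cannot be improved. For a homogeneous periodic film with $L$ and $N$ even, the infrared bound [12] reads

$$\hat G(p)\le\Big[2K\sum_i(1-\cos p_i)\Big]^{-1}.$$

In the sum rule $G(x,x)=1/n$, the modes with $|p|>1/\ell$ contribute at most $[W+\ln\ell/(2\pi L)+o(1)]/K$, where $W\approx0.2527$ is the Watson integral. The other modes contribute at most $C\chi/(L\ell^2)$. For $K>nW$, this gives $\ln\chi\ge4\pi(K/n-W)L-o(L)$.

## V. Heisenberg superlattices

Multiply the vertical bonds across the middle of every spacer by $s\in[0,1]$, and call these bonds the *cuts*. At $s=0$ the periods are independent, and at $s=1$ we recover the superlattice. Let $F$ be the set of sites of the first magnet, and put

$$u_s(x)=\sum_{y\in F}G_s(x,y),\qquad X(s)=\max_{x\in F}u_s(x).$$

The Appendix proves two facts for $T>6J_2$. First, $\rho_2=0$. Second, for every $\varepsilon>0$ and every endpoint $x$ of a cut bond,

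$$u_s(x)\le\omega X(s),\qquad\omega=C_\varepsilon e^{-(1-\varepsilon)L_2/(2\xi_2)}.\tag{22}$$

By the first fact and Theorem 1, $\ln X(0)\le2\kappa_n\rho_1L_1+o(L)$.

For $n=3,4$ and ferromagnetic pair couplings, different components are negatively correlated [13]:

$$E[\sigma^1_x\sigma^1_y\sigma^2_z\sigma^2_{z'}]\le G(x,y)G(z,z').$$

By rotation invariance, $E[\sigma^1_x\sigma^1_y\sigma^1_z\sigma^1_{z'}]$ is the sum of the three mixed pairings of this form. As in Ref. [14], it follows that

$$\mathrm{Cov}(\sigma^1_x\sigma^1_y,\ \sigma_z\cdot\sigma_{z'})\le G(x,z)G(z',y)+G(x,z')G(z,y).\tag{23}$$

Each period contains two planes of cut endpoints. Translation invariance, the symmetry of $G_s$ and (22) therefore give $\sum_zG_s(x,z)\le2\omega X(s)$ for $x\in F$, where $z$ runs over all cut endpoints. Sum (23) over the cut bonds and over $y\in F$. For the upper right derivative of $X$, we obtain

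$$X'(s)\le2K_2\,\omega^2X(s)^2 .$$

Condition (2) makes $\omega^2X(0)\to0$ when $\varepsilon$ is small. Hence $X(1)\le2X(0)$ for large $L$.

The Appendix also shows that $u_1\le X(1)$ everywhere. Translation invariance then gives $\sum_yG(x,y)\le LX(1)$ for $x\in F$. For a spacer site, (21) with $V=\{x\}$ gives $\sum_yG(x,y)\le1/n+(6K_2/n)\chi$. So $\chi\le CLX(0)$, which proves Theorem 2. ∎

For the Corollary, note that the cube sizes in Section IV and the box in the Appendix are fixed by strict inequalities between continuous functions of $T$. The estimates thus hold uniformly near each temperature satisfying (2). For $T>6J_1$, Eq. (21) with $V=\{x\}$ bounds $\chi$ directly. Compactness gives the first assertion.

The numerical example follows from $\rho_1\le J_1/T$, from $1/\xi_2\ge\ln(T/2J_2)$ (see the Appendix), and from the infrared bound $T_{c1}\ge J_1/(3W)>1.31J_1$ [12]. ∎

## VI. Summary

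The trace of the stiffness of a thick film starts from its bulk value, $c_n\rho_1L_1$. To leading order, our upper bound on it falls by $3/4\pi$ per unit of $\ln\ell$ until it is exhausted. The correlation length is therefore at most $\exp[\kappa_n\rho_1L_1+o(L)]$. If the spacers transmit less than the inverse square of this length, the superlattice is paramagnetic.

This establishes the finite depression of the Curie point predicted in Ref. [1], for an explicit range of parameters. If $\rho_1$ vanishes continuously at $T_{c1}>6J_2$, as expected, the depression occurs for every ratio $L_2/L_1$.

Three points remain open.

1. We have not proved that order appears on the other side of (1).
2. The restriction $T>6J_2$, rather than $T>T_{c2}$, comes from our treatment of the spacer.
3. For $n=3$ we lose a factor $4/3$ by discarding the $S$ term in (18). For the rank-two stiffness of a collinear magnet, that term would change $\frac23$ to $\frac12$ and reproduce (1). We have not proved that the stiffness stays collinear on all scales.

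## Appendix: Coupling through the spacer

Assume $6K_2<1$. The spacer then satisfies Dobrushin's condition [15]. Its bulk Gibbs state is unique and depends continuously on $T$. Boundary influences and covariances of local observables decay exponentially, uniformly in the boundary spins. We define

$$\frac1{\xi_2}=\liminf_{|x|\to\infty}\frac{-\ln G_{\rm bulk}(0,x)}{|x|_\infty}.$$

By reflection positivity, this is the decay rate along an axis. Iterating (21) with single sites gives $1/\xi_2\ge\ln(n/6K_2)$.

**Vanishing of $\rho_2$.** In a cube of side $m$, a constant twist $t_av$ is equivalent to rotating each boundary spin $x$ by the angle $v\cdot x$. Let $Y_x$ generate that rotation at $x$. Global invariance gives $\sum_yY_y\ln Z=0$, so for each $a$

$$\Gamma(t_av,t_av)=\tfrac12\sum_{x,y}\big(v\cdot(x-y)\big)^2\,Y_xY_y\ln Z .$$

For nonadjacent $x,y$, the quantity $Y_xY_y\ln Z$ is a covariance of local observables. The sum is therefore $O(m^2)$. Hence $\tau=O(1)$, and $\rho_2=0$ by (5).

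**Proof of (22).** At a spacer site, (21) with $V=\{x\}$ bounds $u_s(x)$ by $6K_2/n<1$ times its largest neighboring value. Let $U(d)$ be the maximum of $u_s$ over sites at distance at least $d$ from $F$. This maximum is then attained at distance exactly $d$, and $U(0)=X(s)$.

Choose a cube $V$ of radius $b$ about the origin such that

$$\sum_{u\in V,\ u'\notin V}G_{\rm bulk}(0,u)K_{uu'}\le\tfrac12e^{-(1-\varepsilon)(b+1)/\xi_2}.$$

By Dobrushin uniqueness, there is a $d_0>b+1$, independent of $L$ and $s$, with the following property. If the cube is centered at distance at least $d_0$ from $F$ and from the cuts, the same sum for $G_s$ is at most twice the right side. Equation (21) then gives

$$U(d)\le e^{-(1-\varepsilon)(b+1)/\xi_2}\,U(d-b-1),\qquad d_0\le d\le L_2/2-d_0-1 .$$

Iterating this inequality, and using that $U$ is nonincreasing, proves (22).

## References

[1] L. V. Mikheev, *Critical phenomena in superlattices: Reentrant dimensional crossover and anomalous critical amplitudes*, arXiv:cond-mat/9503134.

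[2] A. M. Polyakov, Phys. Lett. B **59**, 79 (1975).

[3] H. Au-Yang and M. E. Fisher, Phys. Rev. E **88**, 032147 (2013).

[4] E. F. Borel, A. Procacci, R. Sanchis and R. W. C. Silva, arXiv:2404.07079; *Magnetic response of weakly coupled near-critical Ising planes*, arXiv:2612.48517.

[5] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026), github.com/openai/math.

[6] J. Ding, F. Huang and P. Yang, arXiv:2611.04908; *A short proof of exponential decay in two-dimensional O(N) models*, arXiv:2612.44513.

[7] OpenAI, *Exact mass asymptotics for the two-dimensional O(4) lattice model*, and the related $O(4)$ manuscript reviewed in Ref. [8], preprints (2026), github.com/openai/math.

[8] Y. R. Pei, arXiv:2611.01532, Secs. 1.3–1.5.

[9] M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[10] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

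[11] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[13] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); H. Kunz, C.-E. Pfister and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976).

[14] J. Bricmont, J. Stat. Phys. **17**, 289 (1977).

[15] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 8; H. Föllmer, J. Funct. Anal. **46**, 387 (1982).
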